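# Complete hyperbolicity of strictly pseudoconvex domains by a single reparametrization

Claude

*Autonomous unpublished manuscript*

*AMS classification: 32Q45, 32Q60, 32Q65.*

## 0. Introduction

### *0.1. The theorem of Ivashkovich and Rosay.*

Throughout, $X$ is a smooth manifold of any even dimension and $J$ is an almost complex structure on $X$, assumed only to be $\mathcal C^1$. A domain $D\subset X$ is *complete hyperbolic* if its Kobayashi pseudo-distance is a complete distance. It *contains a $J$-complex line* if there is a non-constant $J$-holomorphic map $\mathbb C\to D$. We give a short proof of the following result [I-R, Theorem 1].

**Theorem 1 (Ivashkovich–Rosay).** *Suppose that $J\in\mathcal C^1$ and that $D\Subset X$ is a strictly pseudoconvex domain with $\mathcal C^2$ boundary. Then $D$ is complete hyperbolic if and only if it contains no $J$-complex line.*

The proof also gives a boundary estimate. If $D$ contains no line and $\rho$ is a $\mathcal C^2$ defining function of $D$, then there is $C>0$ such that the Kobayashi–Royden pseudo-norm satisfies

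$$
C\,\|Y\|_K\ \ge\ \frac{|Y|}{\sqrt{|\rho(q)|}}+\frac{\sqrt{d\rho(Y)^2+d\rho(JY)^2}}{|\rho(q)|},\qquad q\in D,\ Y\in T_qX. \tag{0.1}
$$

**Corollary 1.** *If moreover $D$ has a defining function that is strictly plurisubharmonic near $\overline D$, then $D$ is complete hyperbolic and (0.1) holds.*

For domains in $\mathbb C^n$ such estimates go back to Graham [Gr]. For smoother structures, and under the hypothesis of Corollary 1, the estimate (0.1) is due to Gaussier and Sukhov [G-S1]. They localize the metric and then rescale the domain and the structure.

### *0.2. The method.*

The proof in [I-R] first shows that the boundary is at infinite distance. This takes Chirka's plurisubharmonic function with a logarithmic pole, two localization lemmas based on peak functions, a gradient estimate derived from the Calderón–Zygmund inequality, and a Schwarz lemma in adapted coordinates. Brody's reparametrization is then used to obtain hyperbolicity. The later versions for minimal surfaces, [D-F] and [G-S2], treat the boundary in the same way.

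We show that the last step is enough by itself, provided that derivatives are measured by the right-hand side of (0.1). If (0.1) fails, reparametrization produces larger and larger discs whose centers converge in $\overline D$. If the limit point is in $D$, the discs converge to a line. If it is on $\partial D$, they yield a contradiction with Liouville's theorem for subharmonic functions. None of the boundary lemmas listed above is needed.

The reparametrization is that of Brody [Br] and Zalcman [Za]; see [K-O] and [De] for compact almost complex manifolds. The scales $\sqrt\delta$ and $\delta$ used below are those of Pinchuk [Pi]. The closest earlier argument is Berteloot's ([Be-1], [Be-2]). He estimates the Kobayashi metric of finite type domains in $\mathbb C^2$ by a non-isotropic reparametrization followed by Liouville's theorem, using holomorphic normal coordinates, Catlin's polydiscs and a preliminary localization.

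The present proof differs from his in two ways. We rescale the pair $(u,\rho\circ u)$, where $u$ is the disc, and leave the manifold alone. Thus no normal coordinates and no limit structure occur, and one derivative of $J$ suffices. We also reparametrize in the whole of $D$, so there is nothing to localize.

Only Theorem 1 of [I-R] is our subject. We do not reprove their separate statement on a single boundary point of an arbitrary domain (Proposition 2.1 there), nor their results on submanifolds.

The note is arranged as follows.

1. §1 fixes the definitions and proves two classical lemmas.
2. §2 contains the proof of Theorem 1.
3. The Appendix recalls the existence of small discs, on which the definition of the Kobayashi distance rests.

## §1. Definitions and classical facts

### 1.a. Discs and the Kobayashi distance.

Let $\mathbb D_R=\{z=x+iy:|z|<R\}$ and $\mathbb D=\mathbb D_1$. A map $u$ from an open subset of $\mathbb C$ to $X$ is *$J$-holomorphic* if it is $\mathcal C^1$ and $u_y=J(u)u_x$. For $q\in D$ and $Y\in T_qX$, put

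$$
\|Y\|_K=\inf\{1/t:\ t>0,\ \ \exists\, u:\mathbb D\to D\ \ J\text{-holomorphic},\ u(0)=q,\ u_x(0)=tY\}.
$$

The pseudo-distance $d_K(q,q')$ is the infimum of the upper integrals $\int\|\dot\gamma\|_K\,dt$ over piecewise $\mathcal C^1$ paths $\gamma$ joining $q$ to $q'$ in $D$.

We replace $X$ by a neighborhood of $\overline D$ and embed it smoothly in some $\mathbb R^N$, with no regard to $J$. The Euclidean norm is written $|\cdot|$. Maps into $X$ are then vector valued, and $|\nabla u|^2=|u_x|^2+|u_y|^2$.

By the local existence of discs ([N-W]; see the Appendix), every point of $D$ has a neighborhood on which $\|Y\|_K\le B|Y|$ for some $B$. Hence $d_K$ is finite, and

$$
q_j\to q\in D\quad\Longrightarrow\quad d_K(q_j,q)\to0. \tag{1.1}
$$

### 1.b. The Levi form.

For a real $\mathcal C^2$ function $\lambda$, the 1-form $d^c_J\lambda=-d\lambda\circ J$ is of class $\mathcal C^1$. So $L\lambda(Y)=dd^c_J\lambda(Y,JY)$ is a quadratic form with continuous coefficients. The function $\lambda$ is *strictly plurisubharmonic* if $L\lambda$ is positive definite.

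All Laplacians below are taken in the sense of distributions. The next formula is well known ([De], [Ha], [I-R]).

**Lemma 1.1.** *If $u$ is $J$-holomorphic and $\lambda\in\mathcal C^2$, then $\Delta(\lambda\circ u)=L\lambda(u_x)$.*

**Proof.** Put $\alpha=d^c_J\lambda$ and $g=\lambda\circ u$. From $u_y=Ju_x$ we get $u^*\alpha=-g_y\,dx+g_x\,dy$. Thus

$$
d(u^*\alpha)=\Delta g\;dx\wedge dy,\qquad u^*(d\alpha)=L\lambda(u_x)\;dx\wedge dy .
$$

The identity $d(u^*\alpha)=u^*(d\alpha)$ holds for all smooth maps. It extends to $\mathcal C^1$ maps by $\mathcal C^1$ approximation in a chart, since $u^*\alpha$ and $u^*(d\alpha)$ then converge locally uniformly. Q.E.D.

The hypothesis on $D$ means that near each $p\in\partial D$ we have $D=\{\rho_p<0\}$, where $\rho_p$ is a strictly plurisubharmonic $\mathcal C^2$ function with $d\rho_p\ne0$.

A partition of unity gives a global $\mathcal C^2$ defining function $\rho$, so that $D=\{\rho<0\}$ and $d\rho\neq0$ on $\partial D$. Nothing is required of its Levi form. Multiplying by positive constants, we arrange that $-1\le\rho<0$ on $D$ and that $d\rho_p=d\rho$ at the point $p$. Taking $\rho$ as one of the local coordinates and applying the mean value theorem, we see that

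$$
\rho_p(q)/\rho(q)\to1\qquad\text{as } q\to p,\ q\in D. \tag{1.2}
$$

Apply Lemma 1.1 to $\rho$ and to the coordinate functions of $\mathbb R^N$. Since $\overline D$ is compact, there is a constant $A$ such that every $J$-holomorphic map $u$ into $D$ satisfies

$$
|\Delta u|+|\Delta(\rho\circ u)|\le A\,|\nabla u|^2. \tag{1.3}
$$

Now apply it to $\rho_p$, noting that $|\nabla u|$ and $|u_x|$ are comparable. For each $p\in\partial D$ we get $a>0$ and a neighborhood $U$ of $p$ such that every $J$-holomorphic map $u$ into $U$ satisfies

$$
\Delta(\rho_p\circ u)\ge a\,|\nabla u|^2. \tag{1.4}
$$

### 1.c. The Laplacian in the plane.

**Lemma 1.2.** *(a) Let $g_k\in\mathcal C^1(\mathbb D_{R_k})$, where $R_k\to\infty$. Suppose that on each fixed disc the functions $g_k$ and $\Delta g_k$ are uniformly bounded for large $k$. Then a subsequence converges in $\mathcal C^1_{\rm loc}(\mathbb C)$.*

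*(b) (Liouville.) A continuous negative subharmonic function $f$ on $\mathbb C$ is constant.*

**Proof.** (a) Let $\Gamma=\frac1{2\pi}\log|z|$. On $\mathbb D_R$ write $g_k=h_k+\Gamma*(\mathbf 1_{\mathbb D_R}\Delta g_k)$. Both $\Gamma$ and $\nabla\Gamma$ are locally integrable, and translation is continuous in $L^1$. So the convolutions and their gradients are uniformly bounded and equicontinuous on $\mathbb D_R$. The $h_k$ are harmonic and uniformly bounded, so their first and second derivatives are uniformly bounded on $\mathbb D_{R/2}$. Ascoli's theorem and a diagonal argument finish the proof.

(b) Let $b\in\mathbb C$ and $r,\varepsilon>0$. For $|z-b|\ge r$ the maximum principle gives

$$
f(z)-\varepsilon\log\frac{|z-b|}{r}\le\max_{|\zeta-b|=r}f(\zeta).
$$

Letting $\varepsilon\to0$ and then $r\to0$, we get $f(z)\le f(b)$ for all $z$ and $b$. Q.E.D.

## §2. Proof of Theorem 1

### 2.a. A Schwarz-type lemma.

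To a $J$-holomorphic map $u$ into $D$ we attach the continuous function

$$
E_u=\frac{|\nabla u|}{\sqrt{|\rho\circ u|}}+\frac{|\nabla(\rho\circ u)|}{|\rho\circ u|}.
$$

**Lemma 2.1.** *If $D$ contains no $J$-complex line, there is a constant $C$ such that $E_u(0)\le C$ for all $J$-holomorphic maps $u:\mathbb D\to D$.*

**Proof.** Suppose that $E_{w_k}(0)\to\infty$ for some $J$-holomorphic maps $w_k:\mathbb D\to D$.

*Step 1: reparametrization.* Let $z_k$ maximize $(\frac12-|z|)E_{w_k}(z)$ on $|z|\le\frac12$. Set

$$
M_k=E_{w_k}(z_k),\qquad r_k=\tfrac12\left(\tfrac12-|z_k|\right),\qquad R_k=r_kM_k .
$$

Then $R_k\ge\frac14E_{w_k}(0)\to\infty$. If $|z-z_k|<r_k$, then $\frac12-|z|>r_k$, so $E_{w_k}(z)\le2M_k$ by maximality. Hence the maps $u_k(z)=w_k(z_k+z/M_k)$ satisfy

$$
E_{u_k}(0)=1,\qquad E_{u_k}\le2\ \text{ on }\mathbb D_{R_k}.
$$

Passing to a subsequence, we may assume that $p_k=u_k(0)$ converges to a point $p\in\overline D$.

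*Step 2: passage to the limit.* Put $\delta_k=|\rho(p_k)|\in(0,1]$ and

$$
v_k=\frac{u_k-p_k}{\sqrt{\delta_k}},\qquad f_k=\frac{\rho\circ u_k}{\delta_k}.
$$

Then $v_k(0)=0$, $f_k(0)=-1$, and

$$
\frac{|\nabla v_k|}{\sqrt{|f_k|}}+\frac{|\nabla f_k|}{|f_k|}=E_{u_k}\le2 .
$$

Integrate the bound on the second term along rays, and then use the bound on the first. This gives

$$
e^{-2|z|}\le -f_k(z)\le e^{2|z|},\qquad|\nabla v_k(z)|\le2e^{|z|}. \tag{2.1}
$$

In particular $f_k$ and $v_k$ are locally uniformly bounded. Dividing (1.3) by $\delta_k$ and using $\delta_k\le\sqrt{\delta_k}$, we get

$$
|\Delta v_k|+|\Delta f_k|\le A|\nabla v_k|^2\le4Ae^{2|z|}.
$$

By Lemma 1.2(a) we may assume that $v_k\to v$ and $f_k\to f$ in $\mathcal C^1_{\rm loc}(\mathbb C)$. By (2.1), $f<0$ everywhere. Since $E_{u_k}(0)=1$,

$$
|\nabla v(0)|+|\nabla f(0)|=1. \tag{2.2}
$$

*Step 3: $v$ and $f$ are constant.* Let $\delta=\lim\delta_k=|\rho(p)|$. The maps $u_k=p_k+\sqrt{\delta_k}\,v_k$ converge in $\mathcal C^1_{\rm loc}$ to $u=p+\sqrt\delta\,v$. So $u$ is a $J$-holomorphic map from $\mathbb C$ to $\overline D$.

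Suppose first that $\delta>0$. Then $\rho\circ u=\delta f<0$, so $u$ takes its values in $D$. By hypothesis $u$ is constant, and hence so are $v$ and $f$.

Suppose now that $\delta=0$. Then $p\in\partial D$ and $u_k\to p$ locally uniformly. On any fixed disc, the functions

$$
g_k=\frac{\rho_p\circ u_k}{\delta_k}=\frac{\rho_p\circ u_k}{\rho\circ u_k}\,f_k
$$

are defined for large $k$, and they converge uniformly to $f$ by (1.2). By (1.4), $\Delta g_k\ge a|\nabla v_k|^2$ there. In the limit,

$$
\Delta f\ge a|\nabla v|^2\quad\text{on }\mathbb C .
$$

Thus $f$ is subharmonic and negative, hence constant by Lemma 1.2(b). The same inequality then gives $\nabla v=0$.

In both cases (2.2) is contradicted. Q.E.D.

### 2.b. Completeness.

Assume that $D$ contains no line. Let $u:\mathbb D\to D$ be $J$-holomorphic, with $u(0)=q$ and $u_x(0)=tY$, $t>0$. Then $u_y(0)=tJY$, so the right-hand side of (0.1) is at most $E_u(0)/t\le C/t$. Taking the infimum over $u$ proves (0.1).

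Since $|\rho|\le1$, integration of (0.1) along paths gives

$$
C\,d_K(q,q')\ \ge\ |q-q'|+\left|\log\frac{\rho(q)}{\rho(q')}\right|,\qquad q,q'\in D .
$$

Hence $d_K$ is a distance. If $(q_j)$ is a Cauchy sequence for $d_K$, then it converges in $\mathbb R^N$ to some $q\in\overline D$, and $\log|\rho(q_j)|$ stays bounded. So $q\in D$, and $d_K(q_j,q)\to0$ by (1.1). Thus $D$ is complete hyperbolic.

Conversely, let $u:\mathbb C\to D$ be $J$-holomorphic. The discs $z\mapsto u(b+t\xi z)$, with $t\to\infty$, show that $\|du_b(\xi)\|_K=0$ for all $b,\xi\in\mathbb C$. So $d_K$ vanishes on $u(\mathbb C)$, and $u$ is constant if $d_K$ is a distance. Q.E.D.

**Proof of Corollary 1.** Let $\lambda$ be the given defining function and let $u:\mathbb C\to D$ be $J$-holomorphic. By Lemmas 1.1 and 1.2(b), $\lambda\circ u$ is constant. Then $L\lambda(u_x)=0$, so $u$ is constant. Thus $D$ contains no line. Q.E.D.

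**Remark.** Lemma 2.1 uses only the inequalities (1.3) and (1.4), and the stability of the class of maps under complex affine changes of $z$ and under $\mathcal C^1$ limits. Weakly conformal harmonic maps into a smooth Riemannian manifold have the same stability, and they satisfy

$$
\Delta(\lambda\circ u)=\operatorname{Hess}\lambda(u_x,u_x)+\operatorname{Hess}\lambda(u_y,u_y).
$$

So the lemma and its proof hold for these maps as well, when each $\operatorname{Hess}\rho_p$ has positive trace on all 2-planes. This is the setting of [D-F] and [G-S2].

## APPENDIX. Small discs

We prove the local bound $\|Y\|_K\le B|Y|$ quoted in 1.a. It served only for the finiteness of $d_K$ and for (1.1), which any proof of Theorem 1 needs. The argument is the classical one of [N-W]; compare [I-R, Appendix A1].

Work in a chart around $p\in D$ in which $J(p)$ is the standard structure $i$ of $\mathbb C^n$. For $q$ near $p$, the real linear map $S_q=\frac12(1-J(q)\,i)$ is close to the identity, and $J(q)S_q=S_q\,i$. Let $J'$ be the pull-back of $J$ to the closed unit ball under $Z\mapsto q+\varepsilon S_qZ$. The equation $u_y=J'(u)u_x$ reads

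$$
u_{\bar z}=Q(u)\,u_z,\qquad Q=(i+J')^{-1}(i-J').
$$

Here $Q(0)=0$ and $\|Q\|_{\mathcal C^1}=O(\varepsilon)$, uniformly in $q$.

For $0<\alpha<1$, the operator $Tg=\frac1{\pi z}*(\mathbf 1_{\mathbb D}\,g)$ is bounded from $\mathcal C^\alpha(\overline{\mathbb D})$ to $\mathcal C^{1,\alpha}(\overline{\mathbb D})$, and $(Tg)_{\bar z}=g$ [Ve, Ch. I, §8]. Put $Pg=Tg-(Tg)(0)-z\,(Tg)_z(0)$.

Fix $\varepsilon$ small, independently of $q$. For $W\in\mathbb C^n$ with $|W|\le\varepsilon$, the map

$$
u\mapsto zW+P\big(Q(u)\,u_z\big)
$$

sends the closed unit ball of $\mathcal C^{1,1/2}(\overline{\mathbb D},\mathbb C^n)$ into itself. In the $\mathcal C^{1,1/4}$ norm this convex set is compact and the map is continuous. Schauder's theorem gives a fixed point, which is a $J'$-holomorphic disc with $u(0)=0$ and $u_x(0)=W$. Therefore $\|Y\|_K\le\varepsilon^{-2}|S_q^{-1}Y|$ for all $Y\in T_qX$. Q.E.D.
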